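\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\clip}{\mathsf{clip}}
\newcommand{\smin}{\mathsf{smin}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\tA}{\tau_{\mathsf A}}
\newcommand{\tP}{\tau_{\mathsf P}}

\begin{document}
\title{The Optimal Convergence Rate of Over-the-Air Federated Edge Learning: One-Bit Design and Matching Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
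In \emph{federated edge learning} (FEEL) with over-the-air aggregation, $K$ devices send stochastic gradients of a non-convex loss to a server through a shared noisy channel. Zhu, Du, G\"und\"uz and Huang proposed \emph{one-bit broadband digital aggregation} (OBDA), in which only signs are sent. Their convergence bound needs a batch size that grows with the horizon, a \emph{signal-to-noise ratio} (SNR) above a threshold, and unimodal symmetric gradient noise. For high-dimensional models, we determine up to absolute constants the least number of rounds in which any protocol reaches gradient norm $\epsilon$, for every SNR, batch size and $K$. Under their noise assumption, OBDA with accumulation and repetition is optimal, even against analog or coded protocols with unlimited bandwidth and perfect feedback. The channel adds a term of order $\epsilon^{-3}$ to the number of rounds, where the earlier analysis gives $\epsilon^{-4}$. We then drop the noise assumption. The optimum is unchanged under an average energy constraint, and gains a term of order $\epsilon^{-10/3}$ under a per-round constraint. Fixed-amplitude signalling then loses at most a factor $\log K$, and we show that its loss is unbounded in $K$. Fading and channel estimation errors change only the constants.
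\end{abstract}

\section{Introduction}
Federated edge learning trains a model at a server from data held by wireless devices. The server needs only the sum of the local gradients, so the devices may transmit simultaneously and let the \emph{multiple access channel} (MAC) add their signals \cite{baa,amiri}. The OBDA scheme of Zhu, Du, G\"und\"uz and Huang \cite{obda} does this with digital modulation. Each device sends the signs of its gradient, and the server takes the sign of what it receives. Their analysis gives an upper bound on the convergence rate. It leaves open what is possible with small batches, at low SNR, or with skewed gradient noise, and whether a more elaborate code would learn faster. We answer these questions by finding the optimal rate over all protocols.

\subsection{Sign-Based Learning over a MAC}
OBDA builds on signSGD with majority vote \cite{signsgd}. For noiseless links, the batch-size and noise requirements of that method have been relaxed by stochastic signs and momentum \cite{safaryan,jiang}, and variance reduction has been studied under stronger smoothness \cite{jiangvr}. Tao, Yu and Zhang \cite{tao} prove matching upper and lower bounds for signSGD with a constant step size. Their lower bound concerns that algorithm and involves no channel. On the wireless side, majority voting has been extended to non-coherent receivers \cite{sahin}, and retransmissions have been used to reduce the error of analog aggregation \cite{hellstrom}.

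\subsection{Limits of Over-the-Air Aggregation}
The closest converse results are those of Jha, Mayekar and Tyagi \cite{jmt} for one device and of Jha \cite{jha} for a MAC. They treat convex losses and encoders that act on the current gradient. Estimation over a Gaussian MAC is studied in \cite{gastpar,lbo}. For non-convex losses without a channel, the optimal oracle complexity follows from the chain constructions of \cite{carmon,arjevani}. Lower bounds that multiply the chain length by the dimension are known for zeroth-order oracles \cite{xia,peng}. We know of no earlier matching bounds for non-convex learning over a noisy MAC.

\subsection{Contributions and Organization}
Let $\bar G$ be the expected time-averaged $\ell_1$ norm of the gradient over $N$ rounds. Let $\Delta$, $L$ and $\sigma$ measure the initial gap, the smoothness and the gradient noise, and let $n_b$ be the batch size. With $\rho$ the receive SNR of one device, put $\Gamma=K^2\rho$. For $n_b=N$ and $\Gamma>1$, the main theorem of \cite{obda} reads
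\begin{equation}\label{eq:old}
\bar G\le \frac{1}{1-\Gamma^{-1/2}}\,\frac1{\sqrt N}\left(\sqrt L\Big(\Delta+\frac12\Big)+\frac{2\sigma}{\sqrt K}+\frac{2\sigma}{\sqrt\Gamma}\right).
\end{equation}
For a target accuracy $\epsilon$, define
\begin{equation}\label{eq:tau}
T_\epsilon=\frac{\Delta L}{\epsilon^2},\qquad \kappa=\frac{\sigma^2}{n_b\epsilon^2},\qquad
\tA=1+\frac\kappa K+\sqrt{\frac\kappa\Gamma}+\frac1\Gamma,\qquad
\tP=\tA+\Big(\frac{\kappa^2}{\Gamma}\Big)^{1/3}.
\end{equation}
Our results hold for all $K$, $\rho$ and $n_b$, with the lower bounds requiring a large model dimension.
\begin{itemize}
\item \textbf{Unimodal symmetric gradient noise}: The optimal number of rounds is $\Theta(T_\epsilon\tA)$, and a one-bit scheme attains it. Equivalently, the best accuracy attainable within $N$ rounds is of order
\[
\sqrt{\frac{\Delta L}{N}\Big(1+\frac1\Gamma\Big)}+\Big(\frac{\Delta L\sigma^2}{Kn_bN}\Big)^{1/4}+\Big(\frac{\Delta L\sigma}{N\sqrt{n_b\Gamma}}\Big)^{1/3}.
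\]
\item \textbf{Arbitrary noise of finite variance}: The optimum is $\Theta(T_\epsilon\tA)$ under an average energy constraint and $\Theta(T_\epsilon\tP)$ under a per-round constraint. Fixed-amplitude signalling needs $O(T_\epsilon(\tP+\log K))$ rounds, and $\log K$ cannot be replaced by a constant.
\item \textbf{Fading}: The orders $T_\epsilon\tA$ and $T_\epsilon\tP$ persist under truncated channel inversion with a fixed threshold, with perfect or imperfect \emph{channel-state information} (CSI).
\end{itemize}

The schemes are simple, and most of the work is in the converse. We modify the chain of \cite{carmon} so that each of its $\Theta(T_\epsilon)$ links forces the server to estimate a fresh vector whose length is comparable to the model size. We then bound how much feedback can help the devices to transmit coherently. This step combines the dependence-balance idea of Hekstra and Willems \cite{hw} (see also \cite{sula}) with the I-MMSE identity \cite{gsv}. The rare-event noise used for the per-round constraint is due to \cite{arjevani}.

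\emph{Organization}: Section II gives the models and Section III the transceivers. Sections IV and V state the results for \emph{additive white Gaussian noise} (AWGN) and fading channels. Section VI concludes, and the Appendix contains the proofs.

\section{Learning and Communication Models}
\subsection{Learning Model}
The server seeks a stationary point of a differentiable loss $F:\R^q\to\R$, starting at $\bw^{(0)}=\mathbf 0$. In round $n=0,\dots,N-1$ it broadcasts a model $\bw^{(n)}$ without error, and each device draws $n_b$ sample gradients at that model. Given the past, the samples are independent and have a common law that depends only on $\bw^{(n)}$. A \emph{problem} consists of $F$ and these laws. After the last round the server outputs $\bw^{(N)}$. As in \cite{obda}, performance is measured by
\[
\bar G=\E\Big[\frac1N\sum_{n=0}^{N-1}\|\nabla F(\bw^{(n)})\|_1\Big].
\]

\subsection{Communication Model}
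After power control and normalization, one real channel use gives
\begin{equation}\label{eq:mac}
Y=\sum_{k=1}^K h_kx_k+z,\qquad z\sim\mathcal N(0,1/\rho),
\end{equation}
with independent noise across uses. On the AWGN channel $h_k=1$.

A \emph{protocol} may use the channel any fixed finite number of times per round. Each input of device $k$ is an arbitrary measurable function of its samples so far, of all earlier channel outputs, and of shared randomness. Each model is an arbitrary measurable function of the earlier outputs and the shared randomness. Private randomness is a special case. Let $\mathbf x_k^{(n)}$ collect the inputs of device $k$ in round $n$. We consider three constraints, each more restrictive than the one before.
\begin{itemize}
\item[(A)] \emph{Average energy}: $\E\sum_{n<N}\|\mathbf x_k^{(n)}\|_2^2\le Nq$ for every $k$ and every problem in the class.
\item[(P)] \emph{Per-round energy}: $\|\mathbf x_k^{(n)}\|_2^2\le q$ for every $k$, $n$ and history.
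\item[(F)] \emph{Fixed amplitude}: $\mathbf x_k^{(n)}\in\{-1,0,1\}^q$ for every $k$, $n$ and history.
\end{itemize}
Under (F), a device either sends a BPSK symbol or stays silent on each of $q$ sub-channels, as in OBDA.

\section{One-Bit Aggregation with Repetition: System Design}
Time is divided into $M$ frames of equal length. The model is fixed within a frame, whose length is set by an integer $\tau\ge1$.

\subsection{Transmitter Design}
Device $k$ first averages the $\tau n_b$ samples of $\tau$ rounds. Let $\bar g_{k,i}$ be coordinate $i$ of this average.

\emph{Sign encoder}: The device sends $\sign(\bar g_{k,i})$ on sub-channel $i$ in $\tau$ consecutive rounds, starting in the last sampling round. We set $\sign(0)=1$. A frame has $2\tau-1$ rounds, and $\tau=1$ is OBDA.

A vote among signs estimates a median, so skewed noise needs other encoders. These use the noise levels $\sigma_i$ of Assumption 3 below. Put $\epsilon_i=\epsilon\sigma_i/\sigma$, $X=\bar g_{k,i}/\epsilon_i$ and $v=\kappa/\tau$, so that $\Var X\le v$. If $v\le1$ we keep the sign encoder. If $v>1$ we use one of the following, named after the constraint that it satisfies.

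\emph{Encoder A}: Obtain an independent copy $X'$ of $X$ from $\tau$ further rounds. Send $X/(\sqrt5\max\{\sqrt v,|X'|\})$ in $\tau$ rounds.

\emph{Encoder P}: Choose $\Lambda=2^J\in[2v,4v)$, and let $\clip_\Lambda$ denote projection onto $[-\Lambda,\Lambda]$. Round $\clip_\Lambda(X)$ randomly and without bias to one of its two neighbours in $\{0,\pm1,\pm2,\pm4,\dots,\pm\Lambda\}$, and call the result $Q$. Send $Q/\Lambda$ in $\tau$ rounds. This is a BPSK symbol with a data-dependent power back-off.

\emph{Encoder F}: Write $Q=\sum_{j=0}^J2^jx^{[j]}$, where $x^{[j]}\in\{0,\pm1\}$ and at most one term is nonzero. Send the layers one after another, repeating $x^{[j]}$ in $\tau_j=\lceil\tau2^{j-J}\rceil$ rounds.

Rounding to powers of two is taken from \cite{natural}. Multi-scale one-bit estimation under a variance bound appears in \cite{lau}.

\subsection{Receiver Design}
The server averages the outputs of sub-channel $i$ over the repetitions and takes the sign. For Encoder F it takes the sign of $\sum_j2^j\bar Y_j$, where $\bar Y_j$ is the average output for layer $j$. It broadcasts the resulting vote $\mathbf v\in\{\pm1\}^q$, and the model becomes $\bw-\eta\mathbf v$. The downlink thus carries one bit per parameter per frame.

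\section{Convergence Analysis over AWGN Channels}
\subsection{Basic Assumptions}
We use the assumptions of \cite{obda}, and write $L=\sum_iL_i$ and $\sigma=\sum_i\sigma_i$.

\begin{assumption}[Bounded Loss] $F(\mathbf 0)-\inf F\le\Delta$.
\end{assumption}
\begin{assumption}[Smoothness] For all $\bw,\bw'$,
\[
|F(\bw')-F(\bw)-\nabla F(\bw)^T(\bw'-\bw)|\le\frac12\sum_iL_i(w_i'-w_i)^2.
\]
\end{assumption}
\begin{assumption}[Variance Bound] A sample gradient at $\bw$ has mean $\nabla F(\bw)$. Its $i$-th coordinate has variance at most $\sigma_i^2$, where $\sigma_i>0$.
\end{assumption}
\begin{assumption}[Unimodal Symmetric Noise] Each coordinate of a sample gradient is unimodal and symmetric about its mean.
\end{assumption}

Let $N_{\mathsf A}\le N_{\mathsf P}\le N_{\mathsf F}$ be the least $N$ for which a protocol obeying the corresponding constraint guarantees $\bar G\le\epsilon$ on every problem satisfying the stated assumptions. The letters $c,C,C_1,\dots$ denote positive absolute constants.

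Our upper bounds hold for all $q$, $(L_i)$ and $(\sigma_i)$ whenever $T_\epsilon\ge1$. Each lower bound has the form $cT_\epsilon\tau_*$ for some factor $\tau_*\ge1$, and is asserted under the conditions
\begin{equation}\label{eq:cond}
L_i=L/q,\qquad \sigma_i=\sigma/q,\qquad T_\epsilon\ge C,\qquad q\ge CT_\epsilon\log(T_\epsilon\tau_*).
\end{equation}
The lower bounds remain true if $\bar G$ is replaced by the smaller quantity $\E\min_{n\le N}\|\nabla F(\bw^{(n)})\|_1$.

\subsection{Convergence Rate with Symmetric Noise}
\begin{theorem}\label{thm:sign}
Under Assumptions 1--4, if $\delta=1/(\tau\Gamma)<1$, the sign encoder satisfies
\begin{equation}\label{eq:new}
\bar G\le\frac{1+\delta}{1-\delta}\left(\frac{\Delta}{\eta M}+\frac{\eta L}2+\frac{\sqrt3\,\sigma}{\sqrt{\tau n_b}}\sqrt{\frac1K+\delta}\right).
\end{equation}
\end{theorem}
\begin{proof} See Appendix \ref{app:sign}. \end{proof}

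\begin{theorem}\label{thm:main}
Under Assumptions 1--4,
\[
cT_\epsilon\tA\le N_{\mathsf A}\le N_{\mathsf P}\le N_{\mathsf F}\le CT_\epsilon\tA ,
\]
where the lower bound assumes \eqref{eq:cond}. The sign encoder attains the upper bound.
\end{theorem}
\begin{proof} See Appendices \ref{app:sign} and \ref{app:hard}--\ref{app:converse}. \end{proof}

\begin{remark}[Comparison with OBDA]
With $\tau=1$, $n_b=M=N$ and $\eta=1/\sqrt{LN}$, the bound \eqref{eq:new} implies \eqref{eq:old}. For fixed $n_b$ and $\Gamma\ge4$, one can apply the analysis of \cite{obda} to batches accumulated over several rounds. This gives $O(T_\epsilon(1+\kappa/K+\kappa/\Gamma))$ rounds. Theorem \ref{thm:main} replaces $\kappa/\Gamma$ by its square root, removes the SNR threshold, and shows that no further gain in order is possible. At $\Gamma=4$ and $\kappa=K^2$, the saving is a factor of order $K$.
\end{remark}

\begin{remark}[Effect of Channel Noise]
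The first two terms of $\tA$ are needed even on a perfect channel. When $\kappa\ge K$, they dominate exactly when $\rho$ is at least of order $1/\kappa$. At any fixed SNR, the channel therefore costs only a constant factor once $\epsilon$ is small.
\end{remark}

\subsection{Convergence Rate with Arbitrary Noise}
\begin{theorem}\label{thm:general}
Under Assumptions 1--3,
\[
cT_\epsilon\tA\le N_{\mathsf A}\le CT_\epsilon\tA,\qquad cT_\epsilon\tP\le N_{\mathsf P}\le CT_\epsilon\tP,
\]
where the lower bounds assume \eqref{eq:cond}. Encoders A and P attain the upper bounds.
\end{theorem}
\begin{proof} See Appendices \ref{app:general}--\ref{app:converse}. \end{proof}

\begin{theorem}\label{thm:fixed}
Under Assumptions 1--3, Encoder F gives $N_{\mathsf F}\le CT_\epsilon(\tP+\log K)$. If $\kappa\ge K\ge16$ and \eqref{eq:cond} holds, then at every SNR
\[
N_{\mathsf F}\ge cT_\epsilon\sqrt{\frac{\log K}{\log\log K}} .
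\]
\end{theorem}
\begin{proof} See Appendices \ref{app:general} and \ref{app:fixed}. \end{proof}

\begin{remark}[Effect of Asymmetric Noise]
Assumption 4 makes the three constraints equivalent in order. Without it, all three differ. At $\kappa=K$ and $\rho=1/K$, the ratio $N_{\mathsf P}/N_{\mathsf A}$ is of order $K^{1/3}$. At $\kappa=K$ and $\rho\ge1$, we have $\tP\le5$, so $N_{\mathsf F}/N_{\mathsf P}$ is unbounded. On the other hand, Encoder F is order optimal under (P) whenever $\tP\ge\log K$, and hence for all small $\epsilon$.
\end{remark}

\section{Convergence Analysis over Fading Channels}
Now let the effective gains in \eqref{eq:mac} be identically distributed, and independent across devices and rounds. They are independent of the gradient and channel noise, and may be correlated across sub-channels. Put $\mu=\E h$ and $\chi=\E h^2/\mu^2$.

\begin{theorem}\label{thm:fading}
Suppose $\mu>0$ and $\chi<\infty$, and set $\Gamma=K^2\mu^2\rho$. Then \eqref{eq:new} holds whenever
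\[
\delta=\frac1\tau\Big(\frac{\chi-1}K+\frac1\Gamma\Big)<1,
\]
and the upper bounds of Theorems \ref{thm:main}--\ref{thm:fixed} hold with $C\chi$ in place of $C$. If $|h|\le\bar h$ almost surely, the lower bounds of Theorems \ref{thm:main} and \ref{thm:general} hold with $\Gamma=K^2\bar h^2\rho$, even if all gains are known to all parties.
\end{theorem}
\begin{proof}
Appendices \ref{app:sign} and \ref{app:general} prove the upper bounds in this generality. For the lower bounds, simulate the fading channel on an AWGN channel of SNR $\bar h^2\rho$. The gains are drawn from the shared randomness, each device multiplies its input by $h_k/\bar h$, and the output is multiplied by $\bar h$. This preserves (A) and (P).
\end{proof}

\begin{remark}[Effect of Fading and Imperfect CSI]
Let $H$ be a physical channel coefficient and $\hat H$ its estimate. Truncated inversion with threshold $g_{\sf th}$, as in \cite{obda}, gives $h=\mathrm{Re}(H/\hat H)\,\mathbb I[|\hat H|^2\ge g_{\sf th}]$. Let $\alpha$ be the probability of no truncation. With perfect CSI, $\mu=\alpha$ and $\chi=1/\alpha$. If $|\hat H-H|\le\sqrt{g_{\sf th}}/2$, then $h\in\{0\}\cup[1/2,3/2]$, so $\mu\ge\alpha/2$ and $\chi\le3/\alpha$. In both cases the bounds of Theorems \ref{thm:main} and \ref{thm:general} match up to factors depending only on $\alpha$. The estimation error may be biased, and no linearization in it is needed.
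\end{remark}

\section{Concluding Remarks}
Under the assumptions of \cite{obda}, one-bit aggregation with accumulation and repetition converges as fast as any over-the-air protocol, up to a constant. For arbitrary noise of finite variance, we have determined the optimal rate under both energy constraints. One gap remains: under (F), without Assumption 4 and with $\tP<\log K$, the order is known only within a factor $\log K$. Our converse assumes a large dimension and gradients evaluated at the broadcast model. Local training steps and heterogeneous data lie outside it.

\appendix
\subsection{Proof of Theorem \ref{thm:sign} and of the Upper Bound in Theorem \ref{thm:main}}\label{app:sign}
We use the notation of Theorem \ref{thm:fading}; the AWGN case is $\mu=\chi=1$. In a frame with model $\bw$, let $g_i=\partial_iF(\bw)$. Let $P_i^{\sf err}$ be the probability, given $\bw$, that vote $i$ differs from $\sign(g_i)$. By Assumption 2, the update lowers the loss in expectation by at least $\eta\sum_i|g_i|(1-2P_i^{\sf err})-\eta^2L/2$. Summing over frames gives
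\begin{equation}\label{eq:descent}
\E\Big[\frac1M\sum_{\text{frames}}\sum_i|g_i|(1-2P_i^{\sf err})\Big]\le\frac\Delta{\eta M}+\frac{\eta L}2 .
\end{equation}
The right side equals $\sqrt{2\Delta L/M}$ for $\eta=\sqrt{2\Delta/(LM)}$.

Fix $i$ with $g_i>0$; the other sign is symmetric. Suppose each device repeats $\tau$ times an independent copy of a symbol $x$. Let $W$ be the average output divided by $K\mu$. Then
\begin{equation}\label{eq:var}
\E W=\E x,\qquad \Var W=\frac{\Var x}K+\frac{(\chi-1)\E x^2}{K\tau}+\frac1{\tau\Gamma}\le\frac{\chi\E x^2}K+\frac1{\tau\Gamma}.
\end{equation}
If $\E W>0$, Cantelli's inequality gives
\begin{equation}\label{eq:cantelli}
P_i^{\sf err}\le\frac r{1+r},\qquad r=\frac{\Var W}{(\E W)^2}.
\end{equation}

We use two classical facts \cite{dj}. Sums of independent symmetric unimodal variables are symmetric unimodal (Wintner). Every symmetric unimodal variable has the law of $RU$, with $R\ge0$ independent of $U$ and $U$ uniform on $[-1,1]$ (Khinchine). Applied to $\bar g_{k,i}-g_i$, they give $\E R^2\le3\sigma_i^2/(\tau n_b)$. Put $S^2=\tau n_bg_i^2/\sigma_i^2$. For the sign encoder, Jensen's inequality yields
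\[
\E x=\E\min\{1,g_i/R\}\ge\E(1+R^2/g_i^2)^{-1/2}\ge(1+3/S^2)^{-1/2}.
\]
Hence $r\le\delta+r'$ with $r'=3(1/K+\delta)/S^2$. The function $t/(1+t)$ is increasing, subadditive and at most $\sqrt t/2$. Therefore
\[
|g_i|(1-2P_i^{\sf err})\ge\frac{1-\delta}{1+\delta}|g_i|-\frac{\sqrt3\,\sigma_i}{\sqrt{\tau n_b}}\sqrt{\frac1K+\delta}.
\]
Substitution into \eqref{eq:descent} proves \eqref{eq:new}.

Now take $\tau=\lceil C\chi\tA\rceil$ and $M=\lceil CT_\epsilon\rceil$. Then $\delta\le2/C$ and $(\kappa/\tau)(1/K+\delta)\le3/C$. For large $C$, \eqref{eq:new} gives $\bar G\le\epsilon$ in $(2\tau-1)M$ rounds. \qed

\subsection{Proof of the Upper Bounds in Theorems \ref{thm:general} and \ref{thm:fixed}}\label{app:general}
Let $\theta=\E X=g_i/\epsilon_i$. It suffices to show that $r\le1/3$ whenever $\theta\ge8$. Indeed, \eqref{eq:cantelli} and symmetry then give $P_i^{\sf err}\le1/4$ for $|\theta|\ge8$, so that for every $\theta$
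\[
|g_i|(1-2P_i^{\sf err})\ge|g_i|/2-12\epsilon_i .
\]
By \eqref{eq:descent}, $\bar G\le25\epsilon$ after $\lceil8T_\epsilon\rceil$ frames. Replacing $\epsilon$ by $\epsilon/25$ changes only constants. We take $\tau=\lceil C\chi\tA\rceil$ for Encoder A and $\tau=\lceil C\chi\tP\rceil$ for the other two.

\emph{The case $v\le1$.} By Chebyshev's inequality, the sign encoder has $\E x\ge31/32$. Thus $r\le(32/31)^2(1/16+\delta)\le1/3$ for large $C$.

\emph{Encoder A.} Let $B=\max\{\sqrt v,|X'|\}$. Since $\theta^2\le2X'^2+2(X'-\theta)^2$, we have $\theta^2\E B^{-2}\le4$. Hence $\E x^2\le(\theta^2+v)\E B^{-2}/5\le1$ for every $\theta$, which is (A). For $\theta\ge8$,
\[
\E x=\frac{\theta\,\E B^{-1}}{\sqrt5}\ge\frac{\theta}{\sqrt5(\theta+2\sqrt v)}\ge\frac1{3\sqrt{5v}} .
\]
By \eqref{eq:var}, $r\le45\big(\chi\kappa/(\tau K)+\kappa/(\tau^2\Gamma)\big)\le1/3$.

\emph{Encoder P.} Let $\theta'=\min\{\theta,\Lambda/2\}\ge1$ and $\xi=X-\theta$. Then
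\[
\clip_\Lambda(X)\ge\theta'+\xi-(\xi-\Lambda/2)_+\ge\theta'+\xi-\xi^2/(2\Lambda).
\]
So $\E Q\ge\theta'-1/4\ge\theta'/2$. Also $Q^2\le1+4\,\clip_\Lambda(X)^2$, so
\[
\E Q^2\le1+4\min\{\theta^2+v,\Lambda^2\}\le21v\theta'^2.
\]
By \eqref{eq:var}, $r\le84\chi v/K+64v^2/(\tau\Gamma)$. This is at most $1/3$ because $v^2/(\tau\Gamma)=\kappa^2/(\tau^3\Gamma)$.

\emph{Encoder F.} Use $W=\sum_j2^j\bar Y_j/(K\mu)$, whose mean is $\E Q$. Each device is active in at most one layer, so
\[
\Var W\le\frac{\chi\E Q^2}K+\sum_j\frac{4^j}{\tau_j\Gamma}\le\frac{\chi\E Q^2}K+\frac{2\Lambda^2}{\tau\Gamma}.
\]
Again $r\le1/3$. A frame has at most $3\tau+J+1$ rounds, and $J\le\log_2(4K)$ because $v\le K$. \qed

\subsection{A Hard Family of Loss Functions}\label{app:hard}
The function below has $T$ small registers, each with a hidden key, and one large workspace. The gradient reveals key $j$ only after the workspace has been aligned with a hidden target $\bu_j$. The same workspace serves all $T$ targets.

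Let $T$ be a power of two, $m\ge1$ and $d=Tm$. Write $\bw=(\bw_0,\bw_1,\dots,\bw_T)\in\R^{2d}$, with workspace $\bw_0\in\R^d$ and $\bw_l\in\R^m$ for $l\ge1$. Using a $T\times T$ Hadamard matrix $\mathbf H$, define the registers $\br_j=\frac1T\sum_{l=1}^TH_{jl}\bw_l$. Then $\bw_l=\sum_jH_{jl}\br_j$. Consequently, for any differentiable $f$,
\begin{equation}\label{eq:had}
\frac{\|\bw\|_2^2}d=\frac{\|\bw_0\|_2^2}d+\sum_j\frac{\|\br_j\|_2^2}m,\qquad \|\nabla_{\br_j}f\|_1\le\|\nabla_{\bw}f\|_1 .
\end{equation}

Let $\psi_{s,t}$ be a smooth nondecreasing function that equals $0$ up to $s$ and $1$ from $t$ on. Put
\[
\varphi(t)=\int_0^t(1-\psi_{1,2}(|s|))\,ds,\qquad \Phi(t)=\int_{-\infty}^t\psi_{1/4,1/2}(s)\,ds .
\]
Thus $\varphi$ is odd, $\varphi(t)=t$ on $[-1,1]$, $|\varphi|\le2$ and $0\le\varphi'\le1$. Given targets $\bu_j\in[-1,1]^d$ and keys $\bs_j\in\{\pm1\}^m$, define the overlaps
\[
a_j=\frac1d\sum_iu_{j,i}\varphi(w_{0,i}),\qquad b_j=\frac1m\sum_is_{j,i}\varphi(r_{j,i}),
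\]
which lie in $[-2,2]$. Call a target \emph{regular} if at most $d/24$ of its entries differ from $\pm1$.

Define $\smin(\mathbf b)=\min_{\mathbf p}\{\mathbf p^T\mathbf b+(\|\mathbf p\|_2^2-1)/16\}$, where $\mathbf p$ ranges over probability vectors. It lies between $\min_lb_l-1/16$ and $\min_lb_l$. By strong convexity, its gradient is the minimizing $\mathbf p$ and is $8$-Lipschitz \cite{nesterov}. Set $\gamma_1=1$ and
\[
\gamma_j=\psi_{5/8,11/16}\big(\smin(b_1,\dots,b_{j-1})\big)\quad(j\ge2),\qquad
\pi_j=\gamma_j\big(1-\psi_{1/2,9/16}(b_j)\big).
\]
On the support of $\pi_j$ we have $b_j\le9/16$, and $b_l\ge5/8$ for all $l<j$. The supports are therefore disjoint closed sets. Define
\[
G_j=a_j+\psi_{1/2,3/4}(a_j)(b_j+2),\qquad P=2\sum_{j=1}^T\pi_jG_j .
\]
Near any point at most one term of $P$ is nonzero. That term is a fixed smooth function of the bounded quantities $a_j$, $b_j$ and $\smin(b_1,\dots,b_{j-1})$. Hence the gradient of $P$ with respect to $(\mathbf a,\mathbf b)$ has $\ell_1$ norm at most an absolute constant $C_1$. Finally, let
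\[
f^0=\frac{\|\bw\|_2^2}{2d}-(C_1+2)\sum_{j=1}^T\Phi(b_j),\qquad f=f^0-P .
\]
We also need truncations. Let $f^0_j$ be $f^0$ with the sum restricted to indices below $j$, and let $P_j=2\sum_{l<j}\pi_lG_l+2\gamma_ja_j$. These involve only $\bu_1,\dots,\bu_j$ and $\bs_1,\dots,\bs_{j-1}$.

\begin{lemma}\label{lem:hard}
There is an absolute constant $C_2$ such that, for all targets and keys:
\begin{itemize}
\item[(a)] $f(\mathbf 0)-\inf f\le C_2T$ and $\|\nabla P\|_\infty\le C_2/d$. Moreover, $f$ satisfies Assumption 2 with $L_i=C_2/d$.
\item[(b)] If all targets are regular and $b_T\le3/4$, then $\|\nabla f\|_1\ge1/24$.
\item[(c)] Suppose $b_l<1/4$ for all $l\ge j$. Suppose also that $a_j<1/2$, or that $j\ge2$ and $b_{j-1}<1/4$. Then $(f^0,P)=(f_j^0,P_j)$ near the point.
\item[(d)] $\nabla P_j(\bw)=\mathbf c(\bw)+\mathbf B(\bw)\bu_j$, where $\mathbf c$ and $\mathbf B$ do not involve $\bu_j$, and $\|\mathbf B\|_{\rm op}\le C_2/d$.
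\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $f(\mathbf 0)=0$, $|P|\le12$ and $\Phi(b_j)\le2$, which gives the gap. Every partial derivative of an overlap with respect to an entry of $\bw$ has absolute value at most $1/d$. Thus $\|\nabla P\|_\infty\le C_1/d$.

For smoothness, move along a line whose direction has squared norm $d$. By \eqref{eq:had} and Cauchy--Schwarz,
\[
|\dot a_j|\le1,\qquad |\ddot a_j|\le C,\qquad \sum_j\dot b_j^2\le1,\qquad \sum_j|\ddot b_j|\le C .
\]
So $\sum_j\Phi(b_j)$ has a bounded second derivative along the line. Each $\smin(b_1,\dots,b_{j-1})$ has a derivative that is bounded by $1$ and is $C$-Lipschitz. The local description of $P$ then shows that its derivative along the line is $C$-Lipschitz. Taylor's theorem finishes (a).

(b) Write $f=\|\bw\|_2^2/(2d)-\Theta(\mathbf a,\mathbf b)$, and suppose $\|\nabla f\|_1<1/24$. We first show that
\begin{equation}\label{eq:push}
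\partial\Theta/\partial b_j\ge2\quad\Longrightarrow\quad b_j>3/4 .
\end{equation}
With $t=s_{j,i}r_{j,i}$, we have $ms_{j,i}\,\partial f/\partial r_{j,i}=t-\varphi'(t)\,\partial\Theta/\partial b_j$. This is at most $-1$ whenever $t\le1$. By \eqref{eq:had}, the fraction of such coordinates is below $1/24$, and in particular below $1/12$. The other coordinates have $\varphi(t)\ge1$, so $b_j>11/12-2/12=3/4$.

If $b_j\ge1/2$, then $\partial\Theta/\partial b_j\ge(C_1+2)-C_1=2$. So every $b_j$ is either below $1/2$ or above $3/4$. Suppose some $b_j<1/2$, and take the first such $j$. Near the point we have $P=2G_j$. Hence $\partial\Theta/\partial a_j\ge2$, and $\partial\Theta/\partial a_l=0$ for $l\ne j$.

Apply the argument for \eqref{eq:push} to the workspace coordinates with $u_{j,i}=\pm1$. Together with the remaining entries, the exceptional fraction is below $1/12$, so $a_j>3/4$. But then $\partial\Theta/\partial b_j\ge2$, and \eqref{eq:push} contradicts $b_j<1/2$. Thus all $b_j$ exceed $3/4$.

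(c) Near the point, $\Phi(b_l)=0$ for $l\ge j$, $\pi_l=0$ for $l>j$, and $\pi_j=\gamma_j$. In the first case $G_j=a_j$, and in the second $\gamma_j=0$.

(d) Only $2\gamma_ja_j$ involves $\bu_j$. Both $\gamma_j\nabla a_j$ and $a_j\nabla\gamma_j$ are linear in $\bu_j$. The first map has norm at most $1/d$. The second has norm at most $(2/\sqrt d)\|\nabla\gamma_j\|_2$, and $\|\nabla\gamma_j\|_2\le C/\sqrt d$ by the estimates in (a).
\end{proof}

\subsection{Reduction to an Estimation Game}\label{app:game}
Assume \eqref{eq:cond}. Let $T$ be the largest power of two not exceeding $cT_\epsilon$, and let $m=\lfloor q/(2T)\rfloor$. Then $q/4\le d\le q/2$. Define
\[
F(\bw)=96\epsilon\ell\, f(\bw/\ell),\qquad \ell=384C_2\epsilon/L,
\]
ignoring the last $q-2d$ coordinates. Let $F^0,\tilde P,F_j^0,\tilde P_j$ be the same rescalings of $f^0,P,f_j^0,P_j$. From now on, overlaps are evaluated at $\bw/\ell$.

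For small $c$, Lemma \ref{lem:hard}(a) gives Assumptions 1 and 2. The conclusion of part (b) becomes $\|\nabla F\|_1\ge4\epsilon$. The bounds on $\|\nabla\tilde P\|_\infty$ and on the rescaled $\|\mathbf B\|_{\rm op}$ become $\beta=C_3\epsilon/q$.

Each sample gradient is generated from a fresh \emph{label} $(\zeta,\varsigma)$ with $\E\zeta=1$ and an independent standard Gaussian vector $\bxi$, as
\begin{equation}\label{eq:oracle}
\nabla F^0(\bw)-\zeta\big(\nabla\tilde P(\bw)+\beta\varsigma\bxi\big).
\end{equation}
Assumption 3 holds provided that
\begin{equation}\label{eq:budget}
\Var\zeta+\E[\zeta^2\varsigma^2]\le V:=n_b\kappa/C_3^2 .
\end{equation}
We draw all keys and targets independently. Keys are uniform, and target entries are independent copies of $\clip_1(40\xi)$ with $\xi\sim\mathcal N(0,1)$. An entry differs from $\pm1$ with probability at most $1/50$. Hoeffding's inequality gives, for each fixed $\bw$,
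\begin{equation}\label{eq:hoeff}
\Prob(a_j\ge1/2)\le e^{-d/32},\qquad \Prob(b_j\ge1/4)\le e^{-m/128},\qquad \Prob(\bu_j\text{ is not regular})\le e^{-cd}.
\end{equation}

\emph{The $\tau$-round game.} A target $\bu$ is drawn as above. Each device receives $\tau n_b$ independent labels, which are public. For each label with $\zeta\ne0$, it privately observes $\bu+\varsigma\bxi$ with a fresh standard Gaussian $\bxi$. Let $Z_k$ collect the labels and observations of device $k$, and let $Z=(Z_1,\dots,Z_K)$.

The devices then transmit for $\tau$ rounds over the AWGN channel, with feedback and shared randomness. After each round the server names a point, and a referee announces whether its overlap with $\bu$ is at least $1/2$. If it is, the game is won and all later inputs are zero. The \emph{energy} $E$ of a strategy is $\rho$ times the expected sum of the squares of all inputs.

\begin{lemma}\label{lem:reduce}
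Fix a label law satisfying \eqref{eq:budget}, an integer $1\le\tau\le\tau_*$, and a protocol satisfying (A). Suppose every strategy with $E\le16\rho Kq\tau$ wins with probability at most $1/16$. If the protocol satisfies (P) or (F), this is needed only for strategies with the same constraint. If $N\le T\tau/2$, then some problem of the form \eqref{eq:oracle} has
\[
\E\min_{n\le N}\|\nabla F(\bw^{(n)})\|_1\ge2\epsilon .
\]
If $N<T$, the same holds with no hypothesis on the game.
\end{lemma}
\begin{proof}
Define an \emph{ideal run} of the protocol as follows. Put $t_0=0$. Stage $j$ consists of the rounds $t_{j-1}\le n<t_j$, and its samples are generated from $(F_j^0,\tilde P_j)$. Here $t_j$ is the first $n\in(t_{j-1},N]$ with $a_j(\bw^{(n)})\ge1/2$, or $\infty$ if there is none. The run ends at $\min\{t_T,N\}$.

Call round $n\le N$ \emph{bad} if $b_l(\bw^{(n)})\ge1/4$ for some $l$ with $t_l\ge n$. The ideal run up to the choice of $\bw^{(t_l)}$ is independent of $\bs_l$. By \eqref{eq:hoeff} and \eqref{eq:cond}, the probability of a bad round or of an irregular target is at most
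\[
T(N+1)e^{-m/128}+Te^{-cd}\le1/4 .
\]
Let $R$ be the first bad round, or $N$ if there is none. Lemma \ref{lem:hard}(c) applies in every round of stage $j$ that is not bad. Indeed, $a_j<1/2$ if $n>t_{j-1}$ or $n=0$, and otherwise $b_{j-1}<1/4$. Coupled on the same randomness, the real and ideal runs therefore agree up to the choice of the model in round $\min\{R,t_T\}$.

Call stage $j$ \emph{short} if $t_j\le\min\{t_{j-1}+\tau,R\}$. Condition on all keys, the earlier targets, and the whole history up to the choice of $\bw^{(t_{j-1})}$. The target $\bu_j$ still has its prior law. If $t_{j-1}<R$, the protocol induces a strategy for the game with $\bu=\bu_j$. To see this, note that $F_j^0$ is known and that, by Lemma \ref{lem:hard}(d), the vector
\[
\mathbf c+\mathbf B(\bu_j+\varsigma\bxi)+\varsigma(\beta^2\mathbf I-\mathbf B\mathbf B^T)^{1/2}\bxi'
\]
is Gaussian with mean $\nabla\tilde P_j$ and covariance $\beta^2\varsigma^2\mathbf I$. Here $\bxi'$ is a fresh standard Gaussian vector. Each device can thus turn one game observation into one sample gradient. We let the strategy fall silent from round $R$ on, which all parties can recognize from the keys and the models. If stage $j$ is short, the strategy wins.

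Let $E_j$ be the energy of this strategy, with $E_j=0$ if $t_{j-1}\ge R$. The transmissions counted for different $j$ are disjoint and all occur in the real run. So (A) gives $\sum_j\E E_j\le\rho KqN$. By the hypothesis and Markov's inequality, the expected number of short stages is at most
\[
\frac T{16}+\sum_j\Prob(E_j>16\rho Kq\tau)\le\frac T{16}+\frac N{16\tau}\le\frac T8 .
\]
If no round is bad and $t_T\le N\le T\tau/2$, at least $T/2$ stages are short. This has probability at most $1/4$. If instead $N<T$, then $t_T>N$ always.

Hence, with probability at least $1/2$, the targets are regular, no round is bad, and $t_T>N$. On this event every model has $b_T<1/4$, and so has gradient norm at least $4\epsilon$. Averaging over keys and targets gives the required problem.
\end{proof}

In each application we take $\tau=\lfloor c\tau_*\rfloor$, or its analogue for one term of $\tau_*$. If this integer is zero, the case $N<T$ already gives the bound.

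\subsection{Proof of the Lower Bounds in Theorems \ref{thm:main} and \ref{thm:general}}\label{app:converse}
Let $\Pi$ be the transcript of the game. It lists the labels and shared randomness, and then the outputs and announcements in order. Let $\Pi_{<t}$ be the part preceding channel use $t$, and put
\[
S_t=\sum_kx_{k,t},\qquad \mathcal I=\sum_tI(S_t;Y_t\mid\Pi_{<t}).
\]
The last point named is a function of $\Pi$. If $\bu$ were independent of $\Pi$, its overlap would reach $1/2$ with probability at most $e^{-d/32}$. Data processing for relative entropy therefore gives
\begin{equation}\label{eq:fano}
\Prob(\text{win})\le\frac{32}d\big(I(\bu;\Pi)+\log2\big).
\end{equation}
The sequence of announcements takes at most $\tau+1$ values. Given $\Pi_{<t}$, the output $Y_t$ depends on $(\bu,Z)$ only through $S_t$, which is then a function of $Z$. The chain rule gives
\begin{equation}\label{eq:chain}
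I(\bu;\Pi)\le\log(\tau+1)+\min\{\mathcal I,\ I(\bu;Z)\}.
\end{equation}
By \eqref{eq:cond}, the logarithmic terms contribute at most $1/64$ to \eqref{eq:fano}. It remains to make the minimum in \eqref{eq:chain} a small multiple of $d$.

\begin{lemma}\label{lem:db}
Every strategy satisfies
\[
\mathcal I\le\frac\rho2\sum_t\E\,\Var(S_t\mid\Pi_{<t})\le\frac{KE}2,\qquad
\mathcal I^2\le\frac E2\sum_kI(Z_k;\Pi).
\]
\end{lemma}
\begin{proof}
We use the I-MMSE identity \cite{gsv}. If $\E S^2<\infty$ and $\xi\sim\mathcal N(0,1)$ is independent of $(S,U)$, then
\[
I(S;\sqrt\rho S+\xi\mid U)=\frac12\int_0^\rho\E\big(S-\E[S\mid U,\sqrt sS+\xi]\big)^2ds .
\]
Let $\mathcal G_{t,s}=(\Pi_{<t},\sqrt sS_t+\xi)$, and put
\[
R_{t,s}=S_t-\E[S_t\mid\mathcal G_{t,s}],\qquad R_{k,t,s}=\E[R_{t,s}\mid\mathcal G_{t,s},Z_k].
\]
Then $2\mathcal I=\sum_t\int_0^\rho\E R_{t,s}^2\,ds$. Together with $S_t^2\le K\sum_kx_{k,t}^2$, this gives the first claim.

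Applying the identity twice and using orthogonality of conditional expectations,
\[
I(Z_k;Y_t\mid\Pi_{<t})=I(S_t;Y_t\mid\Pi_{<t})-I(S_t;Y_t\mid\Pi_{<t},Z_k)=\frac12\int_0^\rho\E R_{k,t,s}^2\,ds .
\]
The sum of these terms over $t$ is at most $I(Z_k;\Pi)$. Since $x_{k,t}$ is a function of $(\Pi_{<t},Z_k)$,
\[
\E R_{t,s}^2=\E[R_{t,s}S_t]=\sum_k\E[R_{k,t,s}\,x_{k,t}].
\]
Sum over $t$, integrate over $s$, and apply Cauchy--Schwarz to obtain $2\mathcal I\le\sqrt{2\sum_kI(Z_k;\Pi)}\,\sqrt E$.
\end{proof}

\emph{Gaussian noise.} Take $\zeta=1$ and $\varsigma^2=V$. Then \eqref{eq:budget} and Assumption 4 hold. The $Z_k$ are independent given $\bu$, so the Gaussian capacity bound gives
\[
I(\bu;Z)\le D:=\sum_kI(\bu;Z_k)\le\frac{Kd\tau n_b}{2V}\le\frac{CdK\tau}\kappa .
\]
Given $\bu$, each announcement is determined by the preceding transcript. Using conditional independence again,
\[
\sum_kI(Z_k;\Pi)\le D+\sum_kI(Z_k;\Pi\mid\bu)\le D+I(Z;\Pi\mid\bu)\le D+\mathcal I .
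\]
Lemma \ref{lem:db} now gives $\mathcal I\le E/2+\sqrt{ED/2}$. With $E\le16\rho Kq\tau\le64d\tau\Gamma/K$, we obtain
\[
\min\{\mathcal I,I(\bu;Z)\}\le Cd\tau\min\Big\{\frac K\kappa,\ \Gamma,\ \frac\Gamma K+\sqrt{\frac\Gamma\kappa}\Big\}.
\]
Let $\tau_1=\max\{\kappa/K,1/\Gamma,\sqrt{\kappa/\Gamma}\}$. If the third entry is the largest, then $\sqrt{\kappa\Gamma}\le K$, and so $\Gamma/K\le\sqrt{\Gamma/\kappa}$. In every case the right side is at most $Cd\tau/\tau_1$. Lemma \ref{lem:reduce} applies with $\tau=\lfloor c\tau_1\rfloor$. Together with the case $N<T$, it proves $N_{\mathsf A}\ge cT_\epsilon\tA$, with or without Assumption 4.

\emph{Rare-event noise.} It remains to obtain the term $\tau_2=(\kappa^2/\Gamma)^{1/3}$ under (P). We may assume $\tau_2\ge\kappa/K$, since otherwise the preceding bound suffices. Take $\varsigma=0$ and $p=1/(1+V)$. Let $\zeta=1/p$ with probability $p$, and $\zeta=0$ otherwise. Then \eqref{eq:budget} holds.

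Let $K'$ be the number of devices with a nonzero label. It is at most a binomial variable of mean $\lambda=K\tau n_bp\le CK\tau/\kappa$. The inputs of all other devices are functions of the transcript. By Lemma \ref{lem:db} and (P),
\[
\mathcal I\le\frac{\rho q\tau}2\,\E K'^2\le2d\rho\tau(\lambda^2+\lambda)
\le Cd\Big[\Big(\frac\tau{\tau_2}\Big)^3+\Big(\frac\tau{\tau_2}\Big)^2\frac{\kappa}{K\tau_2}\Big].
\]
This is a small multiple of $d$ for $\tau=\lfloor c\tau_2\rfloor$. Lemma \ref{lem:reduce} gives $N_{\mathsf P}\ge cT_\epsilon\tP$. \qed

\subsection{Proof of the Lower Bound in Theorem \ref{thm:fixed}}\label{app:fixed}
We spread the signal over about $\log K$ noise levels, and show that a sum of ternary inputs cannot weight them correctly. A logarithmic penalty for scalar one-bit estimation was found in \cite{lau}. Here the encoders act on whole vectors and have feedback, and we use the additive structure of the channel. The Fisher information steps follow the approach of \cite{bho,lbo}.

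By the case $N<T$ of Lemma \ref{lem:reduce}, we may assume that $K$ is large. Put
\[
\tau=\Big\lfloor c\sqrt{\frac{\log K}{\log\log K}}\Big\rfloor,\qquad J=\Big\lfloor\frac16\log_4K\Big\rfloor,\qquad
p_i=\frac{4^{-i}K^{-2/3}}{n_b},\qquad \varsigma_i^2=\frac{JKn_bp_i}{2C_3^2}.
\]
For $1\le i\le J$, a label equals $(1/(Jp_i),\varsigma_i)$ with probability $p_i$, and we say that it has \emph{level} $i$. Otherwise $\zeta=0$. Then $\E\zeta=1$ and $\varsigma_i\ge1$. Also $\E[\zeta^2(1+\varsigma^2)]\le Kn_b/C_3^2\le V$, so \eqref{eq:budget} holds.

Let $K_i$ count the level-$i$ labels in the game. Its mean is $\tau4^{-i}K^{1/3}\ge K^{1/6}$. The probability that some device has two nonzero labels is at most $\tau^2K^{-1/3}$. The probability that some $K_i$ deviates from its mean by more than a third of that mean is at most $9JK^{-1/6}$. Both tend to zero. Condition on labels for which neither event occurs. Then
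\begin{equation}\label{eq:levels}
K_i\ge2K_{i+1},\qquad K_J\ge1,\qquad \varsigma_i^{-2}\le\frac{C\tau}{JK_i}.
\end{equation}
Condition also on the shared randomness and the channel noise. Run the strategy for all $\tau$ rounds as if every announcement were negative, and let $\Sigma$ be the sequence of sums $S_t$. The transcript is a function of $\Sigma$ and the announcements. By \eqref{eq:fano}, applied conditionally, it suffices to show that $I(\bu;\Sigma)$ is a small multiple of $d$.

For fixed $\bu$, write the observation of a level-$i$ device $k$ as $\bu+\varsigma_i\bxi_k$. The score of all observations is $\mathbf A=\sum_k\bxi_k/\varsigma_{i(k)}$, where $i(k)$ is the level of device $k$. The probability $p_y(\bu)=\Prob_{\bu}(\Sigma=y)$ satisfies $\nabla p_y=p_y\E_{\bu}[\mathbf A\mid\Sigma=y]$. The Gaussian logarithmic Sobolev inequality \cite{gross} states that $\mathrm{Ent}(g)\le\frac12\E[\|\nabla g\|_2^2/g]$ for positive Lipschitz functions $g$ of a standard Gaussian vector. The target is a $40$-Lipschitz function of such a vector. Summing over the finitely many $y$ gives
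\begin{equation}\label{eq:lsi}
I(\bu;\Sigma)=\sum_y\mathrm{Ent}(p_y)\le800\sup_{\bu}\E_{\bu}\big\|\E_{\bu}[\mathbf A\mid\Sigma]\big\|_2^2 .
\end{equation}

Fix $\bu$. Order the devices of each level uniformly at random, independently across levels. Let $(g,i)$ denote the $g$-th device of level $i$. \emph{Group} $g$ consists of the devices $(g,i)$ with $K_i\ge g$. For a fixed ordering, let $\Sigma'$ record the sum of each group's inputs at each channel use. It determines $\Sigma$, because the inputs of devices without observations are functions of the feedback.

Each event $\{\Sigma'=y\}$ is an intersection of events that concern one group each. The groups are therefore independent given $\Sigma'$, and the conditional means of their scores are orthogonal. Put $\mathbf m_{g,i}=\E[\bxi_{g,i}\mid\Sigma']$. By \eqref{eq:levels}, $\sum_{i:K_i\ge g}K_i^{-1/2}\le4g^{-1/2}$. Jensen's inequality and Cauchy--Schwarz give
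\begin{equation}\label{eq:groups}
\E\big\|\E[\mathbf A\mid\Sigma]\big\|_2^2\le\sum_g\E\Big\|\sum_{i:K_i\ge g}\frac{\mathbf m_{g,i}}{\varsigma_i}\Big\|_2^2
\le\frac{C\tau}J\sum_{i=1}^J\sum_{g=1}^{K_i}\frac{\E\|\mathbf m_{g,i}\|_2^2}{\sqrt{gK_i}} .
\end{equation}

Let $O_{g,i}$ be the observations of all devices other than $(g,1),\dots,(g,i)$. It is independent of $\bxi_{g,i}$, and $(O_{g,i},\Sigma)$ determines $\Sigma'$. A law with mean $\mathbf m$ has relative entropy at least $\|\mathbf m\|_2^2/2$ from the standard Gaussian. Hence
\[
\E\|\mathbf m_{g,i}\|_2^2\le2I(\bxi_{g,i};\Sigma')\le2I(\bxi_{g,i};\Sigma\mid O_{g,i}).
\]
Averaged over the ordering, the last mutual information is a number $D_i$ that does not depend on $g$. The chain rule for group $1$ gives
\[
\sum_{i=1}^JI(\bxi_{1,i};\Sigma\mid O_{1,i})=H(\Sigma\mid O_{1,J})\le q\tau\log(2J+1).
\]
The inequality holds because, given $O_{1,J}$ and the past, each sum has only $J$ unknown ternary terms. Thus $\sum_iD_i\le q\tau\log(2J+1)$.

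Average \eqref{eq:groups} over the ordering, use $\sum_{g\le K_i}(gK_i)^{-1/2}\le2$, and substitute into \eqref{eq:lsi}. This gives
\[
I(\bu;\Sigma)\le Cd\,\frac{\tau^2\log(2J+1)}J,
\]
which is a small multiple of $d$ by the choice of $\tau$. The game is therefore won with probability at most $1/16$, and Lemma \ref{lem:reduce} completes the proof. \qed

\end{document}
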